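\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\newcommand{\cO}{\mathcal O}
\newcommand{\wX}{\widetilde X}

\begin{document}

\title{A Riemann--Roch proof of the strict Arakelov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semistable family $f:X\to Y$ of $n$-folds over a curve, smooth outside $S\subseteq Y$ and not birationally isotrivial. Lu, Yang and Zuo proved that
$$\frac{\deg W}{\rk W}<\frac{n\nu}{2}\cdot\deg\Omega^1_Y(\log S)$$
for every subbundle $W\subseteq f_*\omega_{X/Y}^\nu$ which defines a birational map. We deduce this from the non-strict inequality by computing the second coefficient of one Hilbert polynomial.
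\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\mathbb C$. By a \emph{family of $n$-folds}, $n\geq1$, we mean a surjective morphism $f:X\to Y$ with connected fibers from a projective manifold of dimension $n+1$ to a smooth projective curve. We write $g$ for the genus of $Y$, $F$ for a general fiber, and $S\subseteq Y$ for the set of critical values. The family is \emph{semistable} if its fibers are reduced normal crossing divisors. As in \cite{mvz06}, it is \emph{isotrivial} if, after a finite base change, it is birational over the base to a product (see Remark~\ref{rem-iso}). The slope of a non-zero vector bundle $W$ on $Y$ is $\mu(W)=\deg W/\rk W$.

Two classical results on such families will be used. The first is the hyperbolicity of the base.

\begin{theorem}[{\cite[Theorem 0.1]{vz01}}]\label{thm-hyp}
If $f:X\to Y$ is a non-isotrivial family of $n$-folds and $F$ is of general type, then $\deg\Omega^1_Y(\log S)>0$.
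\end{theorem}

The second is the non-strict Arakelov inequality of Viehweg--Zuo and M\"oller--Viehweg--Zuo, which we need only in rank one.

\begin{theorem}[{\cite[Section 3]{vz06}, \cite[Section 2]{mvz06}}]\label{thm-weak}
Let $f:X\to Y$ be a semistable family of $n$-folds with $\deg\Omega^1_Y(\log S)>0$. For every $m\geq1$ and every invertible subsheaf $A\subseteq f_*\omega^m_{X/Y}$,
$$\deg A\leq\frac{nm}{2}\cdot\deg\Omega^1_Y(\log S).$$
\end{theorem}

The same bound holds for the slope of a subsheaf of any rank. The whole direct image attains it for certain families of abelian varieties, and it was asked in \cite{mvz06} whether this can happen in positive Kodaira dimension. For $m=1$ strictness was shown by Tan \cite{tan95} and Liu \cite{liu96} for curves of genus at least two, and by Viehweg--Zuo \cite{vz06} for $n$-folds under a birationality assumption on the canonical system. The purpose of this note is a short proof of the pluricanonical statement.

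\begin{theorem}[{Lu--Yang--Zuo \cite[Theorem 1.6]{lyz22}}]\label{thm-main}
Suppose that the family of $n$-folds $f:X\to Y$ is semistable and non-isotrivial. Let $\nu\geq 1$, and let $W\subseteq f_*\omega^\nu_{X/Y}$ be a subsheaf such that the map $\eta:X\dashrightarrow\mathbb P_Y(W)$ given by $f^*W\to\omega^\nu_{X/Y}$ is birational onto its image. Then
$$\mu(W)<\frac{n\nu}{2}\cdot\deg\Omega^1_Y(\log S).$$
\end{theorem}

Base points of $\eta$ are allowed. In particular one may take $W=f_*\omega^\nu_{X/Y}$ whenever $|\omega_F^\nu|$ is birational.

The proofs in \cite{vz06} and \cite{lyz22} show that equality would force the fibers of $\eta(X)$ to be projectively equivalent. For $\nu=1$, Viehweg--Zuo obtain a unitary structure on a twist of $W$ from Hodge theory, and then study orbits in a Grassmannian. For arbitrary $\nu$, Lu--Yang--Zuo apply Simpson's correspondence for semistable Higgs bundles \cite{sim92}, with its compatibility with tensor products and subobjects. This gives a flat connection preserving the equations of $\eta(X)$, and they conclude by the isotriviality criterion of Bogomolov--B\"ohning--Graf von Bothmer \cite{bbg}. Recently Hu--L\"u--Zuo \cite{hlz26} proved the stronger result that $\rk W\geq2$ suffices for strictness, by an analysis of Hodge metrics on cyclic covers and of a pencil on a fiber power of $X$. We do not recover that extension.

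Our proof does not compare different fibers. It is a computation of intersection numbers, with no flat connection, base change or fiber product. Apart from Theorems~\ref{thm-hyp} and~\ref{thm-weak}, both of which are also used in \cite{lyz22}, it relies only on textbook facts.

The idea is the following. Suppose that equality holds. Then $W$ is semistable, and so the image $Z$ of $\eta$ carries a natural nef divisor $L$. As observed in \cite[Section 3.2]{lyz22}, following \cite[Section 2]{vz06}, the image of $S^dW$ in $f_*\omega^{d\nu}_{X/Y}$ has slope exactly $d\mu(W)$. This determines the polynomial $\chi(Z,\cO_Z(kL))$. The method of Cornalba--Harris \cite{ch88} concerns the leading coefficient of such a polynomial, which is zero here. We look at the next one. On a resolution $\wX$ of $Z$ it gives $K_{\wX/Y}\cdot L^n\leq0$. But $W$ has positive degree and consists of pluricanonical forms, and this gives $K_{\wX/Y}\cdot L^n>0$.

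In Section~\ref{sec-2} we show that the singularities of $Z$ affect the second coefficient with a favorable sign. Theorem~\ref{thm-main} is proved in Section~\ref{sec-3}.

\section{Semistable bundles and Riemann--Roch on a singular variety}\label{sec-2}

\subsection{Semistable bundles on a curve}\label{sec-2-1}

Let $W$ be a semistable bundle of rank $r$ and degree $e$ on $Y$, and let $\mathbb P_Y(W)$ be the bundle of its one-dimensional quotients. We recall two facts, for which see \cite[Section 3]{miy87} or \cite[Section 6.4]{laz04}.
\begin{enumerate}
\item[(a)] Each $S^dW$ is semistable of slope $d\mu(W)$. Hence its non-zero quotient bundles have slope at least $d\mu(W)$.
\item[(b)] If $H$ is the class of $\cO(1)$ on $\mathbb P_Y(W)$ and $P$ is a fiber over $Y$, then $rH-eP$ is nef.
\end{enumerate}

\subsection{The second coefficient of the Hilbert polynomial}

Let $L$ be a Cartier divisor on a projective scheme, and $\mathcal G$ a coherent sheaf whose support has dimension at most $m$. By the asymptotic Riemann--Roch theorem \cite[Section VI.2]{kol96}, $\chi(\mathcal G(kL))$ is a polynomial in $k$ of the form
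\begin{equation}\label{eqn-rr}
\chi(\mathcal G(kL))=\frac{L^m\cdot[\mathcal G]}{m!}\,k^m+O(k^{m-1}).
\end{equation}
Here $[\mathcal G]$ is the sum of the $m$-dimensional components of the support, each counted with the length of $\mathcal G$ at its generic point. It is an effective cycle, possibly zero. If $L$ is nef, then $L^m$ is non-negative on every effective $m$-cycle, by Kleiman's theorem (loc.\ cit.).

The next lemma is a variant of the observation that Donaldson--Futaki invariants do not increase under normalization; see Ross--Thomas \cite[Proposition 5.1]{rt07}, and Wang--Xu \cite{wx14} for families over curves.

\begin{lemma}\label{lem-rr}
Let $\pi:\wX\to Z$ be a birational morphism from a projective manifold of dimension $n+1$ to a projective variety, not necessarily normal. Let $L$ be a nef Cartier divisor on $Z$, and let $b$ be the coefficient of $k^n/n!$ in the polynomial $\chi(Z,\cO_Z(kL))$. Then
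$$K_{\wX}\cdot(\pi^*L)^n\leq-2b.$$
\end{lemma}

\begin{proof}
Since $\pi$ is birational, the support of $\mathcal Q=\pi_*\cO_{\wX}/\cO_Z$ has dimension at most $n$. For $i>0$ the sheaf $R^i\pi_*\cO_{\wX}$ is supported on the locus over which $\pi$ has positive-dimensional fibers. The preimage of this locus has dimension at most $n$, so the locus itself has dimension at most $n-1$. The Leray spectral sequence, the projection formula and \eqref{eqn-rr} therefore give
\begin{align*}
\chi(\wX,\cO_{\wX}(k\pi^*L))
&=\sum_{i\geq0}(-1)^i\chi\big(Z,(R^i\pi_*\cO_{\wX})(kL)\big)\\
&=\chi(Z,\cO_Z(kL))+\frac{L^n\cdot[\mathcal Q]}{n!}\,k^n+O(k^{n-1}).
\end{align*}
Compare the coefficients of $k^n/n!$, using Hirzebruch--Riemann--Roch on the left. As $L$ is nef, we get
\[
-\tfrac12K_{\wX}\cdot(\pi^*L)^n=b+L^n\cdot[\mathcal Q]\geq b.\qedhere
\]
\end{proof}

\section{The strict Arakelov inequality for pluricanonical direct images}\label{sec-3}

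Let $f:X\to Y$ and $W$ be as in Theorem~\ref{thm-main}. On a general fiber, $\eta$ is a birational map given by a subsystem of $|\omega_F^\nu|$. So $F$ is of general type, and by Theorem~\ref{thm-hyp}
$$c:=\frac n2\cdot\deg\Omega^1_Y(\log S)>0.$$
Non-isotriviality will play no further role.

\subsection{The Arakelov inequality in arbitrary rank}

For completeness we pass from rank one to arbitrary rank, by the argument of \cite[Claim 2.5]{vz06}.

\begin{proposition}\label{prop-weak}
For $m\geq1$, every non-zero subsheaf $V\subseteq f_*\omega^m_{X/Y}$ satisfies $\mu(V)\leq mc$.
\end{proposition}

\begin{proof}
Replacing $V$ by its maximal destabilizing subbundle, we may assume that it is semistable. The image $V_k$ of the multiplication map $S^kV\to f_*\omega^{km}_{X/Y}$ is non-zero, so $\mu(V_k)\geq k\mu(V)$ by \S\ref{sec-2-1}(a). Let $A$ be a line bundle of degree $\lceil\mu(V_k)\rceil-g$. Riemann--Roch gives $\chi(V_k\otimes A^{-1})>0$, so $A$ embeds in $V_k$. By Theorem~\ref{thm-weak},
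$$k\mu(V)-g\leq\deg A\leq kmc.$$
Now divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Strictness}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-weak} we only have to exclude $\mu(W)=\nu c$. Suppose that this equality holds. Then $W$ is semistable, again by Proposition~\ref{prop-weak}, and $e:=\deg W$ is positive. Put $r=\rk W$.

Let $Z\subseteq\mathbb P_Y(W)$ be the closure of the image of $\eta$, with its reduced structure. The projection $p:Z\to Y$ is flat, since $Z$ is integral and dominates $Y$. Let $H$ be the class of $\cO_Z(1)$, fix a fiber $Z_y=p^*y$, and put
$$L=rH-eZ_y,\qquad \delta=L^n\cdot Z_y=r^nH^n\cdot Z_y.$$
Then $L$ is nef by \S\ref{sec-2-1}(b), and $\delta>0$ because $H$ is ample on $Z_y$.

Choose a birational morphism $\sigma:\wX\to X$ from a projective manifold such that the image of $\sigma^*f^*W\to\sigma^*\omega^\nu_{X/Y}$ is invertible. Then $\pi=\eta\circ\sigma:\wX\to Z$ is a birational morphism, that image is $\pi^*\cO_Z(1)$, and
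\begin{equation}\label{eqn-incl}
\pi^*\cO_Z(1)\subseteq\sigma^*\omega^\nu_{X/Y}\subseteq\omega^\nu_{\wX/Y}.
\end{equation}

\smallskip
\noindent{\bf Step I. The slope of $I_d:=p_*\cO_Z(d)$.}
The inclusion $\cO_Z\subseteq\pi_*\cO_{\wX}$ and \eqref{eqn-incl} give
$$I_d\subseteq f_*\sigma_*\sigma^*\omega^{d\nu}_{X/Y}=f_*\omega^{d\nu}_{X/Y}.$$
Hence $\mu(I_d)\leq d\nu c=d\mu(W)$ by Proposition~\ref{prop-weak}. For $d\gg0$, Serre vanishing shows that $I_d$ is a quotient of $S^dW$ and that $R^ip_*\cO_Z(d)=0$ for $i>0$. By \S\ref{sec-2-1}(a) we obtain
$$\mu(I_d)=d\mu(W)=\frac{de}{r}\qquad\text{for }d\gg0.$$

\smallskip
\noindent{\bf Step II. An upper bound for $K_{\wX/Y}\cdot(\pi^*L)^n$.}
Let $k\gg0$. By Step I, the bundle $p_*\cO_Z(kL)=I_{kr}\otimes\cO_Y(-ke\,y)$ has degree zero, and the higher direct images of $\cO_Z(kL)$ vanish. By flatness its rank is $\chi(Z_y,\cO_{Z_y}(kL))$. Riemann--Roch on $Y$ and \eqref{eqn-rr} yield
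$$\chi(Z,\cO_Z(kL))=(1-g)\,\chi(Z_y,\cO_{Z_y}(kL))=(1-g)\,\delta\,\frac{k^n}{n!}+O(k^{n-1}).$$
So $K_{\wX}\cdot(\pi^*L)^n\leq(2g-2)\delta$ by Lemma~\ref{lem-rr}. Since $K_{\wX/Y}$ is numerically equivalent to $K_{\wX}-(2g-2)\pi^*Z_y$, this says
\begin{equation}\label{eqn-upper}
K_{\wX/Y}\cdot(\pi^*L)^n\leq0.
\end{equation}

\smallskip
\noindent{\bf Step III. A lower bound.}
By \eqref{eqn-incl} the class $\nu K_{\wX/Y}-\pi^*H$ is effective. Since $L$ is nef and $rH=L+eZ_y$,
$$r\nu\,K_{\wX/Y}\cdot(\pi^*L)^n\geq rH\cdot L^n=L^{n+1}+e\delta\geq e\delta>0.$$
This contradicts \eqref{eqn-upper}.
\end{proof}

\begin{remark}\label{rem-iso}
The proof applies to every semistable family with $\deg\Omega^1_Y(\log S)>0$, isotrivial or not. In Theorem~\ref{thm-main} itself, isotriviality has to be understood birationally, as it is in the proof in \cite{lyz22}. Indeed, let $T\subseteq\mathbb P^3$ be a smooth quintic containing a smooth plane cubic $Y$, and let $X$ be the blow-up of $T\times Y$ along the graph of $Y\hookrightarrow T$. Then $X\to Y$ is smooth, and its fibers vary biregularly because $\operatorname{Aut}(T)$ is finite. The bundle $W=f_*\omega_{X/Y}$ is trivial and defines a birational morphism, and both sides of the inequality are zero.
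\end{remark}

\end{document}
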